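\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Vb}{\bar V}
\newcommand{\lb}{\bar\lambda}
\newcommand{\db}{\bar d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Stability and decay rates of curved contact waves]{Nonlinear stability and optimal decay rates of curved contact waves and Alfv\'en waves for hyperbolic--parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

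\begin{abstract}
We prove the nonlinear asymptotic stability of weak viscous contact waves for one-dimensional hyperbolic--parabolic conservation laws, assuming neither of the two structural conditions of Liu and Xin. The main case is that of a contact whose wave curve is not straight. Such a contact keeps emitting waves into the other characteristic families, its profile solves a nonlocal problem, and the $L^2$ energy of the perturbation grows like $\ln t$. The familiar rate $t^{-1/2}$ then fails. The exact rate in $L^\infty$ is $t^{-1/4}$ if a linearly degenerate family is excited, and $t^{-1/3}$ if only genuinely nonlinear families are excited. In particular, weak rotational discontinuities of viscous, resistive, heat-conducting magnetohydrodynamics have stable viscous profiles, which attract nearby solutions at exactly the rate $t^{-1/4}$. The proof recovers the structural conditions by two transformations, includes the emitted waves in the ansatz, and estimates only the part of the perturbation that exceeds an explicit barrier.
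\end{abstract}

\subjclass[2020]{35L65, 35B35, 35B40, 76W05}
\keywords{Contact wave, structural conditions, Alfv\'en wave, nonlinear stability, optimal decay rates}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
We study the Cauchy problem
\begin{equation}\label{sys}
U_t+f(U)_x=(B(U)U_x)_x,\quad x\in\R,\ t>1,\qquad U(x,1)=U_0(x)\to U_\pm\quad(x\to\pm\infty).
\end{equation}
Starting at $t=1$ only shortens the formulas. The maps $f$ and $B$ are smooth near $U_-\in\R^n$, and we make the standard assumptions there.
\begin{itemize}
\item[(H1)] $A=f'$ has real eigenvalues $\lambda_1<\dots<\lambda_n$, and each field is genuinely nonlinear or linearly degenerate. We normalize the eigenvectors by $l_jr_k=\delta_{jk}$ and $\nabla\lambda_j\cdot r_j\equiv\kappa_j\in\{0,1\}$.
\item[(H2)] In suitable smooth coordinates $W=W(U)=(W^I,W^{II})$ the system takes the form
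\begin{equation}\label{normal}
A^0(W)W_t+A^1(W)W_x=B^0(W)W_{xx}+G(W)(W_x,W_x).
\end{equation}
Here $A^0,A^1,B^0$ are symmetric, $A^0>0$ is block diagonal, $B^0=\operatorname{diag}(0,\beta)$ with $\beta>0$, and the first block of the quadratic term $G$ vanishes. The block $W^I$ may be absent.
\item[(H3)] $Br_j\ne0$ at $U_-$ for every $j$.
\end{itemize}
Condition (H3) is the coupling condition of Shizuta and Kawashima \cite{SK}. If $\tilde r_j$ denotes $r_j$ in the coordinates $W$, then
\[
d_j:=l_jBr_j=\frac{B^0\tilde r_j\cdot\tilde r_j}{A^0\tilde r_j\cdot\tilde r_j}>0 .
\]
For $B=I$, conditions (H2) and (H3) follow from (H1), with $A^0=\sum_jl_j^Tl_j$.

Fix a linearly degenerate field $p$. After passing to a moving frame, $\lambda_p(U_-)=0$. Let
\[
\gamma'=r_p(\gamma),\qquad\gamma(0)=U_-,\qquad U_+=\gamma(\delta),\quad\delta>0 .
\]
Along $\gamma$ the speed $\lambda_p$ vanishes and $f$ is constant. Thus $(U_-,U_+)$ is a stationary contact discontinuity of strength $\delta$. The left and right structural conditions of \cite{LX} are
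\begin{equation}\label{SC}
\nabla l_p\cdot r_p=0,\qquad\nabla r_p\cdot r_p=0 .
\end{equation}
The second one forces $\gamma$ to be straight. We assume neither, and we measure the curvature of $\gamma$ by
\[
k_j=l_j(U_-)\gamma''(0),\qquad j\ne p .
\]
We also put $U^j=U_-$ for $j\le p$, $U^j=U_+$ for $j>p$, and $c_j=\lambda_j(U^j)$. For $j\neq p$, $c_j$ is the speed of a $j$-wave leaving the contact.

\subsection{The viscous contact wave}
Let $\xi=x/\sqrt t$. For a function of the form $\gamma(\sigma(\xi))+t^{-1/2}\Upsilon(\xi)$, the total flux $f(U)-B(U)U_x$ equals $f(U_-)-t^{-1/2}M(\xi)+O(t^{-1})$, where
\begin{equation}\label{Ups}
M=Br_p\,\sigma'-A\Upsilon
\end{equation}
and the coefficients are evaluated at $\gamma(\sigma)$. The conservation law at order $t^{-1}$, and the solvability of \eqref{Ups} for $\Upsilon$, require
\begin{equation}\label{prof}
M'=-\frac\xi2\,r_p(\gamma(\sigma))\sigma',\qquad d_p(\gamma(\sigma))\sigma'=l_p(\gamma(\sigma))M,\qquad\sigma(-\infty)=0,\quad\sigma(+\infty)=\delta .
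\end{equation}
In general $M$ cannot vanish at both ends. We ask instead that its limits contain only outgoing waves:
\begin{equation}\label{rad}
M(-\infty)=-\sum_{j<p}c_j\mu_jr_j(U_-),\qquad M(+\infty)=-\sum_{j>p}c_j\mu_jr_j(U_+).
\end{equation}
The numbers $\mu_j$ are part of the unknown. We say that the family $j$ is \emph{excited} if $\mu_j\neq0$. The next lemma is proved in the Appendix.

\begin{Lem}\label{Lprof}
For small $\delta$, problem \eqref{prof}--\eqref{rad} has a unique solution with $(\sigma,M)$ small in $L^\infty$. It satisfies $\sigma'>0$ and $|M|\le C\delta$, and each derivative of $(\sigma,M)$ is $O(\delta e^{-c\xi^2})$. Moreover,
\begin{equation}\label{mu}
|c_j|\mu_j=k_j\sqrt{\frac{d_p(U_-)}{8\pi}}\;\delta^2+O(\delta^3),\qquad j\ne p .
\end{equation}
If $\gamma$ is straight, all $\mu_j$ vanish.
\end{Lem}

The \emph{viscous contact wave} is $U^c(x,t)=\gamma(\sigma(x/\sqrt t))$.

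\subsection{Literature review}
For systems with artificial viscosity, the stability of weak contact waves was proved by Xin \cite{Xi} and Liu--Xin \cite{LX}. The pointwise theory of \cite{LX} uses both conditions in \eqref{SC}. Xin--Zeng \cite{XZ} removed the left condition and kept the right one.

For physical viscosity, most of the theory concerns the entropy wave of gas dynamics, whose wave curve is straight. Its stability was proved by Huang--Matsumura--Xin \cite{HMX}, Huang--Xin--Yang \cite{HXY} and Huang--Li--Matsumura \cite{HLM}. The optimal rate $t^{-1/2}$ was obtained by Liu--Wang--Xu \cite{LWX}. In Eulerian coordinates the left condition fails. Duan--Huang--Li--Xu recovered it by transforming the perturbation, first for the Navier--Stokes equations \cite{DHLX1} and then for the Landau equation \cite{DHLX2}. Very recently, Li--Liu \cite{LL1} reached the rate $t^{-1/2}$ for large perturbations, and planar contact waves in $\R^3$ were treated in \cite{HLWX,LL2}.

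The basic example of a curved contact is the rotational, or Alfv\'en, discontinuity of magnetohydrodynamics. It has no travelling viscous profile, and its slow spreading has been studied in the physics literature, notably by Wu \cite{Wu}. Freist\"uhler--Liu \cite{FL} proved the stability of the related overcompressive shocks in a rotationally invariant model. For $B=I$, Bianchini--Bressan \cite{BB} give global existence and $L^1$ stability for all data of small variation, but no rate of convergence to a contact profile. We know of no earlier work that determines the decay rate toward a curved contact wave, or that proves the stability of a viscous rotational discontinuity in compressible magnetohydrodynamics.

\subsection{Rough version of the main theorem}

\begin{Thm}[Rough version]\label{rough}
Assume (H1)--(H3). If $\delta$ is small and $U_0$ is close to $U^c(\cdot,1)$, then \eqref{sys} has a unique global solution and $\|(U-U^c)(t)\|_{L^\infty}\le Ct^{-1/4}$. For large $t$,
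\[
\|(U-U^c)(t)\|_{L^\infty}\approx
\begin{cases}
t^{-1/4}&\text{if a linearly degenerate family is excited},\\
t^{-1/3}&\text{if some family is excited and all excited families are genuinely nonlinear}.
\end{cases}
\]
In both cases $\|(U-U^c)(t)\|_{L^2}^2\approx\ln t$.
\end{Thm}

\begin{Rem}
Both cases occur. The Alfv\'en wave belongs to the first (Theorem \ref{TMHD}). The model $U_t+(|U|^2U)_x=U_{xx}$ of \cite{FL}, with $U\in\R^2\setminus\{0\}$, belongs to the second by \eqref{mu}: its contact curves are circles and its other family is genuinely nonlinear.
\end{Rem}

\begin{Rem}
The lower bounds hold even if $U_0=U^c(\cdot,1)$. They come from points at distance of order $t$ from the contact, so no other choice of self-similar profile improves them.
\end{Rem}

\begin{Rem}
We do not treat large strength or large perturbations. If no family is excited we obtain the rate $t^{-1/3}$, which we do not claim to be optimal in that case.
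\end{Rem}

\subsection{Difficulties and strategies}
Our starting point is the method of \cite{DHLX2}: transform the perturbation until the structural conditions hold, and add waves to the ansatz that cancel the slowly decaying errors. Curvature creates two further difficulties. The emitted waves carry mass of order $t^{1/2}$ and energy of order $\ln t$, so neither $U-U^c$ nor its anti-derivative is bounded in $L^2$. Also, in a genuinely nonlinear family the front of the emitted wave is too large to be treated as a diffusion wave. We proceed as follows.

\begin{enumerate}
\item \emph{Two transformations.} The substitution $V=U+K(U)U_x$ diagonalizes the viscosity up to third-order terms. It is a nonlinear form of the classical reduction to an effective diagonal viscosity \cite{LZ}. We then measure the perturbation along the flows of the fields $r_j$, in the spirit of Lax's wave coordinates. This straightens all wave curves. The two steps take over the role of the state-level and derivative-level transformations in \cite{DHLX2}.

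\item \emph{Emitted waves in the ansatz.} As with the coupled diffusion waves of \cite{SX,DHLX2}, the ansatz absorbs the slowest error. Here that error is the outgoing flux \eqref{rad}.

\item \emph{Energy above a barrier.} We do not resolve the genuinely nonlinear fronts. We enclose them between explicit barriers of height $t^{-1/3}$ and estimate the excess in a weighted $L^2$ norm. This is an approximate version of an invariant region \cite{CCS}, and it needs no maximum principle for the system.

\item \emph{Dissipation from distinct speeds.} Weights of the type used in \cite{Go,HXY,DHLX2} control one family where it crosses another. We let them depend on the solution and on its derivative, which gives interaction functionals like those of Glimm \cite{Gl} and Bony \cite{Bo}. A quadratic functional of this kind is also used in \cite{LL1}.
\end{enumerate}

\subsection{Notations}
We choose a small number $\ep$, then a large time $t_0$, and finally $\delta$ and the initial perturbation. Before Section \ref{sec5}, the constants $c,C$ and those in $\lesssim$ and $\approx$ depend only on the system. The symbol $o(1)$ denotes a quantity bounded by $C_\ep(\delta+t_0^{-c})$. It can therefore be made smaller than any given power of $\ep$. The estimates of Sections \ref{sec3} and \ref{sec4} concern $t\ge t_0$.

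With $\langle s\rangle=(1+s^2)^{1/2}$, set
\begin{gather*}
a=\ep t^{-1/3},\qquad\Lambda=\langle x/t\rangle,\qquad y_j=x-c_jt,\qquad
\ell_j=\begin{cases}t^{1/2},&\kappa_j=0,\\ at,&\kappa_j=1,\end{cases}\\
\rho_j=(\ell_j^2+y_j^2)^{1/2},\qquad\pi_j=\ell_j^{1/2}\rho_j^{-3/2},\qquad\Pi=\sum_j\pi_j,\qquad\varpi=\Big(\Pi+\frac1{t\Lambda}\Big)^{-1}.
\end{gather*}
Then $a^3=\ep^3/t$, $\pi_j\le\rho_j^{-1}$, $\int\pi_j\lesssim1$ and $\varpi\gtrsim t^{1/2}\Lambda$. Unmarked integrals are over $x\in\R$, $\|\cdot\|$ is the $L^2$ norm, and $\|u\|_\Lambda=\|\Lambda^{1/2}u\|$.

Let $c_*=\frac18\min_{j\ne k}|\lambda_j(U_-)-\lambda_k(U_-)|$ and $\Omega_j=\{|y_j|\le c_*t\}$. Outside $\Omega_j$ we have $\rho_j\approx t\Lambda$. Fix a smooth even $\chi$ with $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\chi_j=\chi(y_j/(c_*t))$ and $\tilde\chi_j=\chi(y_j/(2c_*t))$. Thus $\tilde\chi_j=1$ on $\Omega_j$ and $\tilde\chi_j=0$ on the other cones.

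Section \ref{sec2} builds the ansatz and states the main theorem. Section \ref{sec3} estimates the ansatz, the barriers and the weights. Stability is proved in Section \ref{sec4}, the rates in Section \ref{sec5}, and the result on Alfv\'en waves in Section \ref{sec6}.

\section{Construction of the ansatz and the main theorem}\label{sec2}

\subsection{A transformation that diagonalizes the viscosity}
Define
\[
K=\sum_{j\ne k}\frac{l_jBr_k}{\lambda_k-\lambda_j}\,r_jl_k,\qquad D=\sum_jd_jr_jl_j,\qquad\text{so that}\qquad B+AK-KA=D .
\]

\begin{Lem}\label{Lnf}
There is a smooth quadratic map $\mathcal Q(V)$ with the following property. If $U$ solves \eqref{sys} and $\|U-U_-\|_{W^{1,\infty}}$ is small, then $V=U+K(U)U_x$ satisfies
\begin{equation}\label{eqV}
\mathcal P(V):=V_t+A(V)V_x-D(V)V_{xx}-\mathcal Q(V)(V_x,V_x)=R_3(U,U_x)U_{xxx}+O(\Xi),
\end{equation}
where $R_3$ is smooth and $\Xi=|U_x||U_{xx}|+|U_x|^3+|U_{xx}|^2$.
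\end{Lem}

\begin{proof}
Eliminate time derivatives by \eqref{sys}. Modulo quadratic forms in $U_x$ and terms allowed on the right of \eqref{eqV},
\[
V_t\equiv-AU_x+(B-KA)U_{xx},\qquad A(V)V_x\equiv AU_x+AKU_{xx}.
\]
Hence $V_t+A(V)V_x=D(U)U_{xx}+\mathcal Q(U)(U_x,U_x)$ plus allowed terms, which defines $\mathcal Q$. Replacing $U$ by $V$ on the right produces only allowed terms.
\end{proof}

\subsection{The emitted waves}
For $j\ne p$ let
\[
\zeta_j(\xi)=-\frac{l_j(\gamma(\sigma))M}{\lambda_j(\gamma(\sigma))}.
\]
By \eqref{rad}, $\zeta_j\to\mu_j$ as $c_j\xi\to+\infty$, and $\zeta_j\to0$ at the other end. Let $h_j^0(y)=(-y/c_j)^{-1/2}$ if $c_jy<0$, and $h_j^0(y)=0$ otherwise. Behind the front $x=c_jt$ we have $h_j^0(y_j)=(t-x/c_j)^{-1/2}$. We smooth the front with the heat kernel:
\begin{equation}\label{hj}
h_j(x,t)=\big(e^{\tau_j\p_y^2}h_j^0\big)(y_j-b_j\sqrt t),\qquad
\tau_j=\begin{cases}d_j(U^j)t,&\kappa_j=0,\\ \ell_j^2,&\kappa_j=1.\end{cases}
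\end{equation}
The shift accounts for the faster waves through which the front moves:
\begin{equation}\label{bj}
b_j=2\sum_{k:\ c_k/c_j>1}(\nabla\lambda_j\cdot r_k)(U^j)\,\mu_k\,(1-c_j/c_k)^{-1/2}.
\end{equation}
If $\kappa_j=0$, then $h_j=t^{-1/4}\Theta_j(y_j/\sqrt t-b_j)$ with the fixed bounded function $\Theta_j=e^{d_j(U^j)\p_y^2}h_j^0$.

For small $w\in\R^n$, let $\Phi(w)$ be the state reached from $U_-$ by following each $r_j$ for time $w_j$, in the order
\begin{equation}\label{order}
p;\quad n,\,n-1,\dots,p+1;\quad1,\,2,\dots,p-1 .
\end{equation}
The ansatz for $V$ is
\begin{equation}\label{ansatz}
\Vb=\Phi(w),\qquad w_p=\sigma(\xi),\qquad w_j=\zeta_j(\xi)h_j(x,t)\quad(j\ne p).
\end{equation}
We write $\lb_j=\lambda_j(\Vb)$ and $\db_j=d_j(\Vb)$.

\subsection{Main result}

\begin{Thm}\label{mt}
Assume (H1)--(H3). There are $\delta_*,C>0$ such that, if
\[
\delta+\|\langle x\rangle^{1/2}(U_0-U^c(\cdot,1))\|_{H^3}\le\delta_*,
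\]
then \eqref{sys} has a unique global solution with $U-U^c\in C([1,\infty);H^3)$ and $W^{II}_x\in L^2_{\rm loc}([1,\infty);H^3)$. It satisfies
\begin{equation}\label{main}
\Big\|(U-U^c)(t)-\sum_{j\ne p,\ \kappa_j=0}\mu_jh_j(t)\,r_j(U^j)\Big\|_{L^\infty}\le Ct^{-1/3},\qquad t\ge1 .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\displaystyle\lim_{t\to\infty}t^{1/4}\|(U-U^c)(t)\|_{L^\infty}=\max_{j\ne p,\ \kappa_j=0}|\mu_j|\,|r_j(U^j)|\,\|\Theta_j\|_{L^\infty}$, an empty maximum being $0$.
\item[(ii)] If $\mu_j\ne0$ for some $j$ with $\kappa_j=1$, then $\displaystyle\liminf_{t\to\infty}t^{1/3}\|(U-U^c)(t)\|_{L^\infty}>0$.
\item[(iii)] $\displaystyle\lim_{t\to\infty}\frac{\|(U-U^c)(t)\|^2}{\ln t}=\sum_{j\ne p}\frac{|c_j|\,\mu_j^2\,|r_j(U^j)|^2}{2+\kappa_j}$.
\end{itemize}
\end{Thm}

Theorem \ref{rough} is an immediate consequence.

\subsection{The a priori estimates}
Let $\Psi(V,v)$ be the time-one flow of the field $\sum_jv_jr_j$ starting from $V$. We define the perturbation $v=(v_1,\dots,v_n)$ by
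\begin{equation}\label{defv}
U+K(U)U_x=\Psi(\Vb,v).
\end{equation}

Let $\eta>0$ be a small constant depending only on the system; it is fixed in Lemmas \ref{Lbar} and \ref{Lw}. In the following definitions $d=d_j(U^j)$. For $\kappa_j=1$ put
\begin{equation}\label{psi}
\psi(y,t)=\frac{a\,e^s}{1+e^{Ns}}+\frac{\eta\,a}{(Y^2+\frac1{16})^{3/4}},\qquad Y=\frac y{\ell_j},\quad s=Y-\frac45,\quad N=\frac{a\ell_j}{2d},
\end{equation}
and define the barriers $\psi_j^\pm=\chi_j\,\psi(\pm y_j,t)$. For $\kappa_j=0$ put $\psi_j^\pm=0$. The \emph{excess} of $v_j$ is
\[
e_j=(v_j-\psi_j^+)_+-(-v_j-\psi_j^-)_+ .
\]
Thus $|e_j|\le|v_j|$, and $e_j=v_j$ outside $\Omega_j$. The weights are
\begin{equation}\label{omega}
\omega_j=\frac{\rho_j}t\quad(\kappa_j=1),\qquad\omega_j=\frac1{t\varphi_j},\quad\varphi_j=t^{-1/2}e^{-y_j^2/(4dt)}+\frac\eta{\rho_j}\quad(\kappa_j=0).
\end{equation}
In both cases $\omega_j\approx\rho_j/t\lesssim\Lambda$ and $|\p_x\omega_j|\lesssim\omega_j/\rho_j$. Introduce the densities
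\[
n_k=\pi_k+\ep^{-2}v_k^2+a^{-2}(\p_xv_k)^2,\qquad\M_j=\sum_{k\ne j}n_k .
\]
With $W=W(U)$, the energy and dissipation functionals are
\begin{align*}
\E&=\sum_j\int\omega_je_j^2+\|v_x\|_\Lambda^2+\|W_{xx}\|_\Lambda^2+\|W_{xxx}\|_\Lambda^2,\\
\D_0&=\sum_j\int\omega_j\Big[(\p_xe_j)^2+\Big(\frac1t+\M_j\Big)e_j^2\Big],\\
\D_1&=a^2\|v_x\|^2+\|v_{xx}\|_\Lambda^2+\|W_{xxx}\|_\Lambda^2,\qquad\D=\D_0+\D_1+a^5 .
\end{align*}
The a priori assumption is
\begin{equation}\label{apa}
\|U-U_-\|_{W^{1,\infty}}\le\ep,\qquad\E\le\ep^2a^2\qquad\text{on }[t_0,t_1].
\end{equation}

\begin{Prop}[A priori estimates]\label{ape}
Let $\ep$ be small, then $t_0$ large and $\delta$ small. If \eqref{apa} holds and $\E(t_0)\le\ep^3a(t_0)^2$, then on $[t_0,t_1]$
\[
\|U-U_-\|_{W^{1,\infty}}=o(1),\qquad\E\le C\ep^3a^2 .
\]
Also $\int_T^{2T}\D\,dt\le CT^{-2/3}$ whenever $[T,2T]\subset[t_0,t_1]$.
\end{Prop}

We use the standard local theory for \eqref{normal} \cite{Ka}. It gives a unique solution in the class of Theorem \ref{mt}, which continues as long as $U$ stays near $U_-$ and $\|U-U^c\|_{H^3}$ stays bounded. Its energy estimates also propagate the weight $\langle x\rangle^{1/2}$. On the fixed interval $[1,t_0]$, the function $U^c$ solves \eqref{sys} up to a Gaussian error of size $O(\delta)$. By Gronwall's inequality, for small $\delta_*$ the solution exists on this interval and
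\[
\|\langle x\rangle^{1/2}(U-U^c)(t_0)\|_{H^3}\le C(t_0)\delta_* .
\]
The same bound holds for $\Vb-U^c$. Hence the hypotheses of Proposition \ref{ape} hold strictly at $t_0$, and the proposition gives global existence by continuation. As usual, the top-order energy estimate below is justified by mollification.

\section{Estimates for the ansatz, the barriers and the weights}\label{sec3}

\begin{Lem}\label{Lans}
We have $|\Vb-U_-|=o(1)$ and
\begin{equation}\label{B1}
|\p_x^k\Vb|\le o(1)\sum_j\pi_j\rho_j^{1-k},\qquad k=1,2,3 .
\end{equation}
In $\Omega_j$, for $k\ne j$,
\begin{equation}\label{B2}
|\lb_j-c_j|\le o(1)\frac{\ell_j}t,\qquad|l_k(\Vb)\Vb_x|\le o(1)\Big(\frac{\pi_j}{\rho_j}+t^{-3/2}\Big),\qquad|\p_x\lb_j|+\kappa_j|\Vb_x|\le\frac{o(1)}t .
\end{equation}
Finally, there are functions $E_j^0$ with $|E_j^0|\le o(1)\kappa_j\one_{\Omega_j}\rho_j^{-2}$ such that
\begin{equation}\label{B3}
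\Big|\mathcal P(\Vb)-\sum_jE_j^0r_j(\Vb)\Big|\le o(1)R,\qquad R:=\sum_j\big(\rho_j^{-3}+(t\Lambda)^{-3/2}\rho_j^{-1/2}\big).
\end{equation}
\end{Lem}

\begin{proof}
Call a function \emph{negligible} if it and its derivatives are $O(\delta(t\Lambda)^{-m})$ for all $m$.

\textbf{Step 1. The building blocks.} By scaling, $|\p_x^kh_j|\lesssim\rho_j^{-1/2-k}$. Since $\dot\tau_j\lesssim\ell_j^{1/2}$,
\begin{equation}\label{ht}
\p_th_j+\Big(c_j+\frac{b_j}{2\sqrt t}\Big)\p_xh_j=\dot\tau_j\,\p_x^2h_j=O(\rho_j^{-2}).
\end{equation}
Outside $\Omega_j$, the function $w_j$ is negligible ahead of the front, while behind the front
\begin{equation}\label{tail}
h_j=(t-x/c_j)^{-1/2}+O(t^{-1}).
\end{equation}
Outside $\Omega_p$, the functions $\sigma,\zeta_j$ equal their limits up to negligible errors. These facts and Lemma \ref{Lprof} give \eqref{B1}.

Write $k\succ j$ if $k$ comes after $j$ in \eqref{order}. By the definition of $\Phi$,
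\begin{equation}\label{dPhi}
\p_{w_j}\Phi=r_j(\Phi)+O\Big(\sum_{k\succ j}|w_k|\Big).
\end{equation}
For $j\ne p$, every $w_k$ with $k\succ j$ is negligible in $\Omega_j$, because that wave is slower or travels in the opposite direction. Hence
\[
\Vb_x=r_j(\Vb)\p_xw_j+O(\delta t^{-3/2})\ \text{ in }\Omega_j,\qquad
\Vb_x=r_p(\Vb)\p_xw_p+O(\delta)\big(t^{-1}e^{-c\xi^2}+t^{-3/2}\big)\ \text{ in }\Omega_p .
\]
This gives the last two bounds in \eqref{B2}, using $\nabla\lambda_j\cdot r_j=0$ if $\kappa_j=0$, and $\rho_j^{-3/2}\le C_\ep t^{-1}$ if $\kappa_j=1$. The first bound is immediate for $j=p$ and for $\kappa_j=1$. If $j\ne p$ and $\kappa_j=0$, then in $\Omega_j$ the speed $\lambda_j(\Phi(w))$ is independent of $w_j$ up to a negligible error. By \eqref{tail} and \eqref{bj},
\begin{equation}\label{drift}
\lb_j-c_j=\sum_{c_k/c_j>1}(\nabla\lambda_j\cdot r_k)(U^j)\mu_kh_k+O(\delta t^{-1})=\frac{b_j}{2\sqrt t}+O(\delta\rho_jt^{-3/2}).
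\end{equation}
This completes \eqref{B2}.

\textbf{Step 2. The residual outside $\Omega_p$.} By \eqref{dPhi},
\[
\mathcal P(\Vb)=\sum_jT_jr_j(\Vb)+O\Big(|w_x|^2+\sum_{k\succ j}|w_k|\,|(\p_tw_j,\p_xw_j,\p_x^2w_j)|\Big),\qquad T_j=(\p_t+\lb_j\p_x-\db_j\p_x^2)w_j .
\]
The remainder is $O(\delta R)$ by Step 1. The term $T_j$ is negligible unless $j\ne p$ and $c_jx>0$. In that case $|\Vb-U^j|\lesssim\sum_k\rho_k^{-1/2}$ and, up to a negligible error,
\[
T_j=\mu_j\Big(\lb_j-c_j-\frac{b_j}{2\sqrt t}\Big)\p_xh_j+\mu_j(\dot\tau_j-\db_j)\p_x^2h_j .
\]
Outside $\Omega_j$ this is $O(\delta R)$. In $\Omega_j$ with $\kappa_j=0$ it is $O(\delta R)$ by \eqref{drift} and $\dot\tau_j=d_j(U^j)$. In $\Omega_j$ with $\kappa_j=1$ it is $O(\delta\rho_j^{-2})$, and we call it $E_j^0$.

\textbf{Step 3. The residual in $\Omega_p$.} By \eqref{prof} we can solve \eqref{Ups} with $l_p\Upsilon=0$. Then $U^{\rm in}=\gamma(\sigma)+t^{-1/2}\Upsilon$ solves \eqref{sys} up to $O(t^{-3/2})$ at fixed $\xi$, and the $x$-derivative of the error is $O(t^{-2})$. The calculation of Lemma \ref{Lnf} gives $\mathcal P(U^{\rm in}+K(U^{\rm in})U^{\rm in}_x)=O(t^{-3/2})$. On $\gamma$ we have $l_j(\Upsilon+Kr_p\sigma')=\zeta_j$ for $j\neq p$. Therefore
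\begin{equation}\label{inner}
\mathcal P\Big(\gamma(\sigma)+t^{-1/2}\sum_{j\ne p}\zeta_jr_j(\gamma(\sigma))\Big)=O(t^{-3/2})\qquad\text{at fixed }\xi .
\end{equation}

Expand $\mathcal P(\Vb)$ by the chain rule. Every term in which a derivative falls on $\sigma$ or $\zeta_j$ carries a Gaussian factor. By \eqref{tail}, $h_j=t^{-1/2}+O(\langle\xi\rangle t^{-1})$ in $\Omega_p$. The sum of these terms is thus
\[
t^{-1/2}\alpha_1(\xi)+t^{-1}\alpha_2(\xi)+O(\delta t^{-3/2}e^{-c\xi^2}),
\]
where $\alpha_1,\alpha_2$ are also the first two coefficients of the left side of \eqref{inner}. So $\alpha_1=\alpha_2=0$. By \eqref{ht} and \eqref{dPhi}, the other terms add up to
\[
\sum_{j\ne p}\zeta_j\,(\lambda_j(\gamma(\sigma))-c_j)\,\p_xh_j\;r_j(\Vb)+O(\delta t^{-2}).
\]
The product $\zeta_j(\lambda_j(\gamma(\sigma))-c_j)$ is $O(\delta e^{-c\xi^2})$, since one factor vanishes at each end. Hence $\mathcal P(\Vb)=O(\delta R)$ in $\Omega_p$.
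\end{proof}

\begin{Lem}\label{Lbar}
Let $\kappa_j=1$, let $\eta$ be small, and put $\Ss=\psi/t+a|\psi_y|+|\psi_{yy}|$. Then
\begin{equation}\label{Sbd}
\psi\approx a\langle Y\rangle^{-3/2},\qquad\Ss\lesssim a^3\langle Y\rangle^{-3/2}.
\end{equation}
With $\mathcal B_ju=u_t+(\lb_j+u)u_x-(\db_ju_x)_x$,
\begin{equation}\label{super}
\pm\mathcal B_j(\pm\psi_j^\pm)\ge\big(c\,\Ss(\pm y_j,t)-Ca^{5/2}t^{-1}\big)\one_{\Omega_j}.
\end{equation}
\end{Lem}

\begin{proof}
Write \eqref{psi} as $\psi=\psi_1+\eta\psi_2$. Let $S=(1+e^{Ns})^{-1}$ and $\mathcal Bu=u_t+uu_y-du_{yy}$. Note that $N^{-1}=o(1)$, $t\dot N=N/3$ and $t\,\p_ts=-\frac23(s+\frac45)$. Differentiation gives
\[
\frac{t\,\mathcal B\psi_1}{\psi_1}=\Big[e^sS+1-S-\frac23s-\frac{13}{15}-\frac1{2N}\Big]+N(1-S)\Big[\frac1{30}+\frac s3+S(1-e^s)\Big].
\]
Suppose $s\le0$. The first bracket is at least $\frac1{15}-\frac1{2N}$, because $e^s-\frac23s\ge\frac23(1+\ln\frac32)>\frac{14}{15}$. The second bracket is at least $\frac1{60}$ for $s\ge-\frac1{20}$. For $s\le-\frac1{20}$ we have $N(1-S)(1+|s|)=o(1)$.

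Suppose $s\ge0$. Then $1-S\ge\frac12$ and $S(e^s-1)\le se^{-(N-1)s}\le(N-1)^{-1}$. The second term is at least $N(1-S)(\frac1{60}+\frac s3)$, and the first is at least $-\frac23s$.

In all cases
\[
\mathcal B\psi_1\gtrsim\frac{\psi_1}t\big(1+N(1-S)\big)\gtrsim\frac{\psi_1}t+a|\p_y\psi_1|+|\p_y^2\psi_1| .
\]
Next,
\[
\frac{t\,\p_t\psi_2}{\psi_2}=-\frac13+\frac{Y^2}{Y^2+\frac1{16}} .
\]
This is at least $\frac16$ for $|Y|\ge\frac14$, while $\psi_1\approx\psi_2\approx a$ for $|Y|\le\frac14$. We also have $a|\p_y\psi_2|\lesssim\psi_2/t$ and $|\p_y^2\psi_2|\le o(1)\psi_2/t$. In the identity
\[
\mathcal B\psi=\mathcal B\psi_1+\eta(\p_t-d\p_y^2)\psi_2+\eta(\psi_1\psi_2)_y+\eta^2\psi_2\p_y\psi_2
\]
the negative contributions are therefore absorbed for small $\eta$, and $\mathcal B\psi\gtrsim\Ss$. The bounds \eqref{Sbd} follow from $\psi_1\le ae^{-|s|}$ and $N/t\approx a^2$.

The operator $\mathcal B$ commutes with $u(y)\mapsto-u(-y)$, which handles the lower barrier. By Lemma \ref{Lans}, passing from $\mathcal B$ to $\mathcal B_j$ costs $o(1)\Ss$. On the part of $\Omega_j$ where $\chi_j\ne1$ we have $|Y|\approx a^{-1}$. There both $\Ss$ and $\mathcal B_j(\pm\psi_j^\pm)$ are $O(a^{5/2}t^{-1})$.
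\end{proof}

\begin{Lem}\label{Lw}
Let $\eta$ be small, $d=d_j(U^j)$ and $\|u\|_\Lambda+\|u_x\|_\Lambda<\infty$. Then
\[
\int\Big[\frac{u^2}2(\p_t+c_j\p_x)\omega_j-d\,u_x(\omega_ju)_x\Big]\le-\frac2{5t}\int\omega_ju^2-c\int\omega_ju_x^2+\kappa_j\int\frac{\ell_j^2}{t\rho_j^2}\,\omega_ju^2 .
\]
\end{Lem}

\begin{proof}
We drop the index and work in the variables $(y,t)$. If $\kappa=1$, then $\omega_t=(-1+\frac23\ell^2\rho^{-2})\omega/t$ and $|\omega_yuu_y|\le\frac12\omega u_y^2+o(1)\omega u^2/t$. This proves the claim.

If $\kappa=0$, then $(\p_t-d\p_y^2)\varphi\ge-C\eta\rho^{-3}\ge-\varphi/(10t)$. For $\rho^2\ge10Ct$ the last inequality follows from the second term of $\varphi$. Elsewhere it follows from the Gaussian term, if $\eta$ is small. Put $u=\varphi q$ and integrate by parts. The left side equals
\[
-\frac1{2t}\int\omega u^2-\frac1{2t}\int(\varphi_t-d\varphi_{yy})q^2-\frac dt\int\varphi q_y^2\le-\frac9{20t}\int\omega u^2-\frac dt\int\varphi q_y^2 .
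\]
Finally $\varphi q_y^2/t\ge\frac12\omega u_y^2-C\omega u^2/t$, and we use only a small fraction of the last integral.
\end{proof}

\section{Stability analysis}\label{sec4}
Throughout this section \eqref{apa} is assumed. We put $z=(U-\Vb)_{xx}$.

\subsection{The reformulated system}

\begin{Lem}\label{Lbasic}
We have
\begin{gather}
\|v\|^2\lesssim\ep^3,\qquad\|v\|_{L^\infty}^2\lesssim\ep^2a,\qquad\|e_j\|^2\lesssim\ep^2a^2t/\ell_j,\label{b1}\\
\|(v_x,W_x,W_{xx},z)\|_{L^\infty}\lesssim\ep a,\qquad\|\omega_je_j^2\|_{L^\infty}\lesssim\min\{\ep^2a^2,\ t^{1/2}\D_0\}.\label{b2}
\end{gather}
In particular $\int n_k\lesssim1$, $\M_j\lesssim\ep^2$ and $\|U-U_-\|_{W^{1,\infty}}=o(1)$.
\end{Lem}

\begin{proof}
The bound on $\|e_j\|$ follows from $\omega_j\gtrsim\ell_j/t$. By \eqref{Sbd}, $\|\psi_j^\pm\|^2\lesssim\ep^3$ and $\|\p_x\psi_j^\pm\|^2\lesssim\ep^3a^2$. This gives the bound on $\|v\|$, and then $\|v\|_{L^\infty}^2\lesssim\|v\|\|v_x\|\lesssim\ep^2a$. Both bounds on $\omega_je_j^2$ follow from
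\[
\|\omega_je_j^2\|_{L^\infty}\lesssim\int\omega_j\big(\rho_j^{-1}e_j^2+|e_j\p_xe_j|\big).
\]
Sobolev's inequality gives $|W_{xx}|\lesssim\ep a$. Differentiating \eqref{defv}, we find
\[
|W_x|\lesssim|v_x|+|\Vb_x|+|W_{xx}|,\qquad|v_{xx}|\lesssim|v_x|+|W_{xx}|+|W_{xxx}|+|\Vb_x|^2+|\Vb_{xx}| .
\]
Hence $\|v_{xx}\|\lesssim\ep a+t^{-3/4}\lesssim\ep a$, and the remaining bounds follow.
\end{proof}

The next lemma expresses the recovered structural conditions. No product $v_k\p_xv_k$ enters the equation of another family. Also, in its own cone $v_k$ is never multiplied by a coefficient larger than $t^{-1}$.

\begin{Lem}\label{Leq}
The perturbation satisfies
\begin{equation}\label{eqv}
\p_tv_j+(\lb_j+\kappa_jv_j)\p_xv_j-\p_x(\db_j\p_xv_j)=\N_j+\p_xg_j,\qquad\N_j=\mathcal C_j+Q_j+F_j+E_j .
\end{equation}
Here $\mathcal C_j=\sum_{i\ne k}\Gamma_{jik}(\Vb,v)\,v_i\,\p_xv_k$ with smooth coefficients $\Gamma_{jik}$, and
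\begin{gather*}
|Q_j|\lesssim|v||v_{xx}|+|v_x|^2+|z|^2,\qquad|E_j|\le o(1)\kappa_j\one_{\Omega_j}\big(t^{-1}|v_j|+\rho_j^{-2}\big),\qquad|F_j|\le o(1)F,\\
F:=\Pi(|v_x|+|z|)+\sum_k\Big[\one_{\Omega_k^c}\Pi+\one_{\Omega_k}\Big(\frac{\pi_k}{\rho_k}+t^{-3/2}\Big)\Big]|v_k|+R .
\end{gather*}
Moreover,
\begin{equation}\label{gz}
|g_j|\lesssim|z|\lesssim|v_{xx}|+|W_{xxx}|+|v_x|^2+o(1)F,\qquad|\p_xg_j|\lesssim|W_{xxx}|+|v_x|^2+|z|^2+o(1)F .
\end{equation}
\end{Lem}

\begin{proof}
Since $\Psi(V,0)=V$ and $\Psi_v(V,0)=(r_1,\dots,r_n)(V)$, the chain rule gives
\begin{align*}
\Psi_v^{-1}\big(\mathcal P(V)-\Psi_V\mathcal P(\Vb)\big)={}&v_t+\Psi_v^{-1}A(V)\Psi_vv_x+\Psi_v^{-1}\big(A(V)\Psi_V-\Psi_VA(\Vb)\big)\Vb_x-\operatorname{diag}(\db_j)v_{xx}\\
&+O\big(|v||v_{xx}|+|v_x|^2+|v_x||\Vb_x|+|v|(|\Vb_{xx}|+|\Vb_x|^2)\big).
\end{align*}
By \eqref{B1}, the second line and $(\p_x\db_j)\p_xv_j$ can be placed in $Q_j+F_j$.

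Let $\mathbf e_k$ be the $k$-th unit vector. If $v=v_k\mathbf e_k$, then $\Psi$ is the flow of the single field $r_k$. In that case
\[
\Psi_v\mathbf e_k=\Psi_Vr_k(\Vb)=r_k(V),\qquad\lambda_k(V)=\lb_k+\kappa_kv_k .
\]
So, modulo smooth multiples of the $v_i$ with $i\ne k$,
\begin{gather*}
\Psi_v^{-1}A(V)\Psi_v\mathbf e_k\equiv(\lb_k+\kappa_kv_k)\mathbf e_k,\qquad\Psi_v^{-1}\Psi_Vr_k(\Vb)\equiv\mathbf e_k,\\
\Psi_v^{-1}\big(A(V)\Psi_V-\Psi_VA(\Vb)\big)r_k(\Vb)\equiv\kappa_kv_k\mathbf e_k .
\end{gather*}
The first relation gives the transport term and $\mathcal C_j$. The second, with \eqref{B3}, places the residual in $E_j+F_j$. The third, with $\Vb_x=\sum_k(l_k\Vb_x)r_k$, \eqref{B1} and \eqref{B2}, does the same for the term containing $\Vb_x$.

It remains to treat $\mathcal P(V)$ by \eqref{eqV}. We have $|U_{xx}|\le|z|+|\Vb_{xx}|$ and
\begin{equation}\label{Ux}
|U_x|\lesssim|V_x|+|U_{xx}|\lesssim|v_x|+|z|+o(1)\Pi .
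\end{equation}
Hence $\Xi+|\Vb_{xxx}|\lesssim|v_x|^2+|z|^2+o(1)F$. Put $g=\Psi_v^{-1}R_3z$. Then
\[
g_x=\Psi_v^{-1}R_3U_{xxx}+O\big(|v_x|^2+|z|^2+o(1)F\big).
\]
This proves \eqref{eqv}. It also proves the bound on $\p_xg_j$, because $|U_{xxx}|\lesssim|W_{xxx}|+\Xi$. The bound on $z$ follows by differentiating $U-\Vb=(\Psi(\Vb,v)-\Vb)-K(U)U_x$ twice.
\end{proof}

\subsection{Estimates of the source terms}
Outside $\Omega_k$ we have $v_k=e_k$ and $\omega_k\approx\Lambda$. Therefore
\begin{equation}\label{off}
\int_{\Omega_k^c}\Lambda\big[(\p_xv_k)^2+(t^{-1}+\Pi+\M_k)v_k^2\big]\lesssim\D_0 .
\end{equation}
In $\Omega_k$ we have $\Pi\lesssim\ell_k^{-1}$. This is $O(\omega_k)$ if $\kappa_k=0$, and it equals $\ep^{-3}a^2$ if $\kappa_k=1$. Thus
\begin{equation}\label{Pivx}
\int\Lambda\Pi|v_x|^2\le C_\ep\D,\qquad a^2\|v_x\|_\Lambda^2\lesssim\D_1+a^2\D_0 .
\end{equation}

\begin{Lem}\label{Lsrc}
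We have
\begin{gather}
\|(\mathcal C_j,Q_j,|v_x|^2)\|_\Lambda^2\lesssim(\|v\|_{L^\infty}^2+a^2)\D,\qquad\int\varpi F_j^2\le o(1)\D,\qquad\|\N_j\|_\Lambda^2\lesssim a\D,\label{s1}\\
\|z\|_\Lambda^2\lesssim\D_1+a\D,\qquad\|\p_xg_j\|_\Lambda^2\lesssim\|W_{xxx}\|_\Lambda^2+a\D,\label{s2}\\
\kappa_j\|v_j\p_xv_j\|_\Lambda^2\lesssim a^2\|v_x\|^2+\ep^2\D_0 .\label{s3}
\end{gather}
\end{Lem}

\begin{proof}
Integration by parts gives
\[
\||v_x|^2\|_\Lambda^2\lesssim\|v\|_{L^\infty}^2\big(\|v_{xx}\|_\Lambda^2+t^{-2}\|v_x\|_\Lambda^2\big)\lesssim\|v\|_{L^\infty}^2\D .
\]
We claim that $\int\varpi F^2\le C_\ep(\D+\|z\|^2)$. The terms of $F$ containing $\Pi$ are covered by $\varpi\Pi^2\le\Pi$, \eqref{off} and \eqref{Pivx}. In $\Omega_k$,
\[
\varpi\big(\pi_k/\rho_k+t^{-3/2}\big)^2\lesssim\ell_k^{-3}+t^{-2}.
\]
For $\kappa_k=0$ this is $O(\omega_k/t)$. For $\kappa_k=1$ it is at most $C_\ep a^5$, and we use $\|v\|\lesssim1$. Finally, $\varpi\le\min\{\pi_j^{-1},t\Lambda\}$ gives $\int\varpi R^2\lesssim t^{-2}\ln t\le a^5$. This proves the claim.

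Now $\|F\|_\Lambda^2\lesssim t^{-1/2}\int\varpi F^2$ and $t^{-1/2}=o(1)a$. So \eqref{gz} yields \eqref{s2}, and the bounds for $F_j$ and $Q_j$ follow.

Consider $v_i\p_xv_k$ with $i\ne k$. Outside $\Omega_k$ its squared norm is $O(\|v\|_{L^\infty}^2\D_0)$ by \eqref{off}. Inside $\Omega_k$ it is $O(a^2\D_0)$, by $(\p_xv_k)^2\le a^2\M_i$ and \eqref{off} for $v_i$. Since $\|E_j\|_\Lambda^2\le o(1)t^{-2}\le a^6$, all of \eqref{s1} follows.

For \eqref{s3} we use $\psi_j^\pm\lesssim a$, $|\p_x\psi_j^\pm|\lesssim a^2$ and $\omega_j\gtrsim a\Lambda$:
\[
\|v_j\p_xv_j\|_\Lambda^2\lesssim a^2\|v_x\|^2+\|v\|_{L^\infty}^2\|\p_xe_j\|_\Lambda^2+a^4\|e_j\|^2\lesssim a^2\|v_x\|^2+(\ep^2+\ep^3)\D_0 .\qedhere
\]
\end{proof}

\subsection{Estimates of the derivatives}

\begin{Lem}\label{Lder}
There is a functional $\mathcal H\approx\|W_{xx}\|_\Lambda^2+\|W_{xxx}\|_\Lambda^2$, with $\mathcal H\lesssim\D+t^{-3/2}$, such that
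\begin{align}
\frac d{dt}\big(a^2\|v\|^2\big)+ca^2\|v_x\|^2&\le C\ep\D,\label{d0}\\
\frac d{dt}\|v_x\|_\Lambda^2+c\|v_{xx}\|_\Lambda^2&\le C\big(a^2\|v_x\|^2+\|W_{xxx}\|_\Lambda^2+\ep\D\big),\label{d1}\\
\frac d{dt}\mathcal H+c\|W_{xxx}\|_\Lambda^2&\le C\ep\D .\label{d2}
\end{align}
\end{Lem}

\begin{proof}
Multiplying \eqref{eqv} by $2v_j$ gives
\begin{equation}\label{loc}
\p_t(v_j^2)+\p_x(\lb_jv_j^2)+2\db_j(\p_xv_j)^2=\p_x\Big(2\db_jv_j\p_xv_j+2v_jg_j-\frac23\kappa_jv_j^3\Big)+\Sigma_j,
\end{equation}
where $\Sigma_j=(\p_x\lb_j)v_j^2+2v_j\N_j-2g_j\p_xv_j$. By \eqref{B2}, \eqref{off}, \eqref{b1} and Lemma \ref{Lsrc},
\begin{equation}\label{Sig}
a^2\|\Sigma_j\|_{L^1}\lesssim o(1)(a^5+\D_0)+\ep^{3/2}a^{5/2}\D^{1/2}+a\D\lesssim\ep\D .
\end{equation}
Since $a$ decreases, \eqref{d0} follows.

For \eqref{d1}, multiply \eqref{eqv} by $-\p_x(\Lambda\p_xv_j)$. The terms in which a derivative falls on $\Lambda$, $\lb_j$ or $\db_j$ are $o(1)\D$, by \eqref{Pivx} and $t^{-1}=o(1)a^2$. For the others use Young's inequality and Lemma \ref{Lsrc}.

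Inequality \eqref{d2} is Kawashima's estimate, applied to the solution itself. Put $\mathcal Y=|W_{xxx}|+|W_{xx}|+|W_x|^2$. Multiply \eqref{normal} by $(A^0)^{-1}$, apply $\p_x^k$ with $k=2,3$, and test with $\Lambda A^0\p_x^kW$. By \eqref{b2}, the first derivatives of the coefficients and of $\ln\Lambda$ are $O(a)$. The commutators with the first-order part are $O(a\mathcal Y)$. The terms with $B^0$ and $G$ occur only in the second block, and there we integrate by parts once. We obtain
\[
\frac d{dt}\int\Lambda A^0\p_x^kW\cdot\p_x^kW+c\|\p_x^{k+1}W^{II}\|_\Lambda^2\le Ca\|\mathcal Y\|_\Lambda^2 .
\]
By (H3) and \cite{SK}, there is a constant matrix $K^0$ such that, at $U_-$, the matrix $K^0A^0$ is skew-symmetric and the symmetric part of $K^0A^1+B^0$ is positive definite. Hence
\[
\frac d{dt}\int\Lambda K^0A^0(W(U_-))W_{xx}\cdot W_{xxx}+c\|W_{xxx}\|_\Lambda^2\le C\sum_{k=3,4}\|\p_x^kW^{II}\|_\Lambda^2+Ca\|\mathcal Y\|_\Lambda^2 .
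\]
Let $\mathcal H$ be the sum of the first two functionals and a small multiple of the last one. By \eqref{Ux}, \eqref{B1} and Lemma \ref{Lsrc}, $\|\mathcal Y\|_\Lambda^2\lesssim\D+t^{-3/2}$. Since $at^{-3/2}=o(1)a^5$, this proves \eqref{d2}.
\end{proof}

\subsection{Estimate of the excess}
Define
\[
I_k(x,t)=\int_{-\infty}^xn_k,\qquad m_j=\exp\Big(\sum_{k\ne j}\operatorname{sgn}(k-j)I_k\Big),\qquad X=\sum_j\int m_j\omega_je_j^2 .
\]
By Lemma \ref{Lbasic}, $m_j\approx1$ and $|\p_xm_j|\lesssim\M_j\lesssim\ep^2$.

\begin{Lem}\label{LX}
We have $\displaystyle\frac{dX}{dt}+\frac3{4t}X+c\D_0\le C(\D_1+a^5)$.
\end{Lem}

\begin{proof}
Fix $j$. Write $e,\omega,m$ for $e_j,\omega_j,m_j$, and put $\phi=m\omega e$. If $\kappa_j=1$, set $\hat\psi=\pm\psi_j^\pm$ and $\hat\Ss=\Ss(\pm y_j,t)\one_{\Omega_j}$ on $\{\pm e>0\}$. If $\kappa_j=0$, set $\hat\psi=\hat\Ss=0$. Then $v_j=\hat\psi+e$ on $\{e\ne0\}$, and $|\hat\psi_x|+|\hat\psi|/\ell_j\lesssim\hat\Ss/a$. Let $Z=\int\omega\hat\Ss|e|$.

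Test \eqref{eqv} with $\phi$, treating the positive and negative parts of $e$ separately:
\begin{align}
\frac12\frac d{dt}\int m\omega e^2={}&\int\Big[\frac{me^2}2\big(\omega_t+(\lb_j\omega)_x\big)-\db_je_x\phi_x\Big]+\frac12\int\omega e^2(\p_t+\lb_j\p_x)m\notag\\
&-\kappa_j\int\phi\big[\mathcal B_j\hat\psi+(\hat\psi+e)e_x+\hat\psi_xe\big]+\int\phi(\N_j+\p_xg_j)\notag\\
=:{}&J_1+J_2+J_3+J_4 .\label{J}
\end{align}

\textbf{Step 1. Two inequalities for $\kappa_j=1$.} Here $\omega\ge a$, so $\|e\|^2\lesssim\ep^2a$ and $a(\|e_x\|^2+t^{-1}\|e\|^2)\le\D_0$. Also $\omega\hat\Ss\lesssim a^4$ by \eqref{Sbd}. Apply $r^2\le\ep^{1/2}r+\ep^{-2}r^6$ to $r=|e|/a$, and use $\int e^6\lesssim\|e\|^4\|e_x\|^2$. This gives
\begin{equation}\label{key}
\frac1a\int\omega\hat\Ss e^2\lesssim\ep^{1/2}Z+\ep^{-2}a^{-1}\|e\|^4\|e_x\|^2\lesssim\ep^{1/2}Z+\ep^2\D_0 .
\end{equation}
Similarly,
\begin{equation}\label{cubic}
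\frac1t\int|e|^3\lesssim\frac1t\|e\|^{5/2}\|e_x\|^{1/2}\lesssim t^{-1/4}a^{-1}\|e\|\,\D_0\lesssim t^{-1/12}\D_0 .
\end{equation}

\textbf{Step 2. Estimates of $J_1$ and $J_3$.} By Lemma \ref{Lans},
\[
\frac{|\lb_j-c_j|}{\rho_j}+|\p_x\lb_j|\le o(1)\Big(\frac1t+\M_j\Big),\qquad|\db_j-d_j(U^j)|=o(1).
\]
Up to $O(\ep\D_0)$, the term $J_1$ is therefore the left side of Lemma \ref{Lw} with $u=m^{1/2}e$. For $\kappa_j=1$ we have $\ell_j^2/(t\rho_j^2)\lesssim\hat\Ss/a+o(1)/t$ on $\{e\neq0\}$. Using \eqref{key},
\[
J_1\le-\frac2{5t}\int m\omega e^2-c\int\omega e_x^2+C\ep^{1/2}Z+C\ep\D_0 .
\]
For $\kappa_j=1$, \eqref{super} gives $-\int\phi\,\mathcal B_j\hat\psi\le-cZ+Ca^{5/2}\D_0^{1/2}$. The rest of $J_3$ equals
\[
-\frac12\int m\omega\hat\psi_xe^2+\int(m\omega)_x\Big(\frac12\hat\psi e^2+\frac13e^3\Big).
\]
Since $|(m\omega)_x|\lesssim\omega/\rho_j+\omega\M_j$ and $\omega/\rho_j=1/t$, \eqref{key} and \eqref{cubic} yield
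\[
J_3\le-cZ+C\ep^{1/2}Z+C\ep\D_0+Ca^{5/2}\D_0^{1/2}.
\]

\textbf{Step 3. Estimate of $J_2$.} Put $\dot I_k=(\p_t+\lb_k\p_x)I_k$. Strict hyperbolicity gives
\[
(\p_t+\lb_j\p_x)\ln m\le-c\M_j+\sum_{k\ne j}|\dot I_k| .
\]
We bound $\int\omega e^2|\dot I_k|$ separately for the three parts of $n_k$.

The part $\pi_k$ contributes $\pi_k(\lb_k-c_k-y_k\dot\ell_k/\ell_k)$ to $\dot I_k$. This is $o(1)(\pi_k+t^{-1})$, as one sees by considering $\rho_k\le t^{5/6}$ and $\rho_k\ge t^{5/6}$. It costs $o(1)\D_0$.

By \eqref{loc}, the part $\ep^{-2}v_k^2$ contributes at most a constant times
\[
\ep^{-2}|v_k|\big(v_k^2+|\p_xv_k|+|z|\big)+\ep^{-2}\big(\|\Sigma_k\|_{L^1}+\|v_x\|^2\big).
\]
The first summand is $O(\ep n_k+\ep^{-3}|z|^2)$. Both $\int\omega e^2$ and $\|\omega e^2\|_{L^\infty}$ are $O(\ep^2a^2)$. By \eqref{s2} and \eqref{Sig}, the cost is $O(\ep\D+\D_1)$.

For the last part let $H_k=(\p_t+\lb_k\p_x)v_k$. By \eqref{eqv}, \eqref{Pivx} and Lemma \ref{Lsrc}, $\|H_k\|^2\lesssim\D$. We have
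\[
(\p_t+\lb_k\p_x)\int_{-\infty}^x(\p_xv_k)^2=2H_k\p_xv_k-\int_{-\infty}^x\big[2H_k\p_x^2v_k+(\p_x\lb_k)(\p_xv_k)^2\big].
\]
Including the derivative of $a^{-2}$, the contribution to $\dot I_k$ is $O(\ep n_k+\ep^{-1}a^{-2}H_k^2+a^{-2}\D+\ep^2t^{-1})$. It costs $O(\ep\D)$. Altogether,
\[
J_2\le-c\int\omega\M_je^2+C\ep\D+C\D_1 .
\]

\textbf{Step 4. Estimate of $J_4$.} We use the three bounds
\begin{equation}\label{pair}
\int\frac{\phi_x^2}\Lambda\lesssim\D_0,\qquad\int\frac{\phi^2}\varpi\lesssim\D_0,\qquad\int\frac{\phi^2|v|^2}\Lambda\lesssim\ep^2\D_0 .
\end{equation}
The first is immediate. The second follows from $\omega/\varpi\lesssim t^{-1}+\sum_{k\ne j}\pi_k$. In the third, the components $v_k$ with $k\ne j$ satisfy $v_k^2\le\ep^2\M_j$. For $k=j$ we use $\omega\hat\psi^2\lesssim a^3=\ep^3/t$ and
\[
\int\omega^2e^4\le\|\omega e^2\|_{L^\infty}\int\omega e^2\lesssim a^2t^{1/2}\D_0=o(1)\D_0 .
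\]

For a term $\Gamma v_i\p_xv_k$ of $\mathcal C_j$, where $i\ne k$, write
\[
\Gamma v_i\p_xv_k=(1-\tilde\chi_k)\Gamma v_i\p_xv_k+\p_x(\tilde\chi_k\Gamma v_iv_k)-v_k\,\p_x(\tilde\chi_k\Gamma v_i).
\]
The support of $\tilde\chi_k$ lies outside $\Omega_i$, so \eqref{off} gives
\[
\|(1-\tilde\chi_k)\p_xv_k\|_\Lambda^2+\|\p_x(\tilde\chi_k\Gamma v_i)\|_\Lambda^2\lesssim\D_0,\qquad\|\tilde\chi_k\Gamma v_iv_k\|_\Lambda^2\lesssim\ep^2\D_0 .
\]
By \eqref{pair}, $|\int\phi\,\mathcal C_j|\lesssim\ep\D_0$. By \eqref{pair} and Lemma \ref{Lsrc},
\[
\int|\phi|\big(|F_j|+|v||v_{xx}|+|z|^2\big)\lesssim\ep\D,\qquad\Big|\int\phi\,\p_xg_j\Big|\lesssim(\D_0\D_1)^{1/2}+\ep\D .
\]
On $\{e\ne0\}$ we have $|E_j|\le o(1)(\hat\Ss+|e|/t)$, so $\int|\phi E_j|\le o(1)(Z+\D_0)$.

Only the term $|v_x|^2$ in $Q_j$ remains. For $k\ne j$, by \eqref{Pivx},
\[
\int|\phi|(\p_xv_k)^2\lesssim\Big(\int\omega e^2(\p_xv_k)^2\Big)^{1/2}\|v_x\|_\Lambda\lesssim\D_0^{1/2}a\|v_x\|_\Lambda\lesssim(\D_0\D_1)^{1/2}+a\D_0 .
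\]
For $k=j$ we use $\hat\psi_x^2\lesssim a\hat\Ss$ to get $\int|\phi|(e_x+\hat\psi_x)^2\le o(1)(\D_0+Z)$.

Insert all these estimates in \eqref{J} and sum over $j$. The positive multiples of $Z$ are absorbed by $-cZ$. Since $\frac25>\frac38$, Young's inequality gives the lemma for small $\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ape}]
Choose constants $1\ll K_1\ll K_2$, independent of $\ep$, and let
\[
\mathcal F=X+K_1\|v_x\|_\Lambda^2+K_2\big(a^2\|v\|^2+\mathcal H\big).
\]
Then $\E\lesssim\mathcal F\lesssim\E+\ep^3a^2$ and $t^{-1}(\mathcal F-X)\le o(1)\D+Ca^5$. For small $\ep$, Lemmas \ref{Lder} and \ref{LX} give
\[
\frac{d\mathcal F}{dt}+\frac3{4t}\mathcal F+c\D\le Ca^5=C\ep^5t^{-5/3}.
\]
Since $\frac34>\frac23$, integration gives $\mathcal F\le C\ep^5t^{-2/3}=C\ep^3a^2$. Integration over $[T,2T]$ then gives the bound on $\D$. The bound on $U-U_-$ is in Lemma \ref{Lbasic}.
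\end{proof}

\section{Decay rate}\label{sec5}
The solution is now global, and the estimates of Section \ref{sec4} hold for all $t\ge t_0$. From here on, constants may depend on the fixed numbers $\ep$ and $t_0$.

\begin{Lem}\label{Lsup}
We have $\|v(t)\|_{L^\infty}\le Ct^{-1/3}$.
\end{Lem}

\begin{proof}
For large $T$ put $\alpha=T^{-1/3}$ and $\mathcal A=\alpha+\sup_{[T,2T]}\|v\|_{L^\infty}$. We show that
\begin{equation}\label{iter}
\|v(2T)\|_{L^\infty}^2\lesssim\alpha\mathcal A .
\end{equation}
This suffices, because then $P(t)=\sup_{t_0\le s\le t}s^{1/3}\|v(s)\|_{L^\infty}$ satisfies $P^2\lesssim1+P$. Recall that $\int_T^{2T}\D\,dt\lesssim\alpha^2$. By \eqref{b2}, $|v_j|\lesssim\alpha$ wherever $\chi_j\ne1$.

\textbf{Step 1. The case $\kappa_j=0$.} The function $u=\chi_jv_j$ solves
\[
u_t+c_ju_x-(\db_ju_x)_x=(\chi_jg_j)_x+q .
\]
Here $q$ consists of $\chi_j\N_j$, of $\chi_j(c_j-\lb_j)\p_xv_j$, and of terms with derivatives of $\chi_j$. We have $E_j=0$ and $\|\p_xv_j\|^2\lesssim T^{1/2}\D$. By \eqref{B2} and \eqref{s1}, $\|q\|^2\lesssim(\mathcal A^2+T^{-1/2})\D$. There is also $T_1\in[T,2T]$ with $\|u_x(T_1)\|^2\lesssim T^{-7/6}$.

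On $[T_1,2T]$ write $u=u_1+u_2$, where $u_1$ has zero data and source $(\chi_jg_j)_x$. Since $|\p_x\db_j|^2\lesssim T^{-1}$, the $L^2$ and $H^1$ energy estimates and \eqref{s2} give
\[
\|u_1\|_{H^1}^2\lesssim\alpha^2,\qquad\|\p_xu_2\|^2\lesssim T^{-7/6}+\alpha^2\mathcal A^2 .
\]
By \eqref{b1}, $\|u_2\|\le\|u\|+\|u_1\|\lesssim T^{-1/12}$. Hence $\|u_2\|_{L^\infty}^2\lesssim\alpha^2+\alpha\mathcal A$, which proves \eqref{iter} for $v_j$.

\textbf{Step 2. The case $\kappa_j=1$.} We use one De Giorgi truncation. Choose $k=C\alpha$ so that, on $[T,2T]$, we have $2\psi_j^\pm\le k$ everywhere and $|v_j|\le k$ outside $\Omega_j$. Let $u=(\pm v_j-k)_+$. The set $O=\{u>0\}$ lies in $\Omega_j$, and $|e_j|\ge k/2$ on it. By \eqref{b1} its measure is $O(\alpha^{-1})$, so $\alpha\|u\|\lesssim\|u_x\|$.

On $O$ we have $\varpi\gtrsim\alpha^{-2}$ and $|E_j|\lesssim\alpha^4+u/T$. By \eqref{s1},
\[
\|\N_j\|_{L^2(O)}\lesssim\mathcal A\D^{1/2}+T^{-1}\|u\| .
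\]
Test \eqref{eqv} with $\pm u$. The Burgers term integrates to zero, and $|\p_x\lb_j|\lesssim T^{-1}\ll\alpha^2$ on $O$. We obtain
\[
\frac d{dt}\|u\|^2+c\alpha^2\|u\|^2\lesssim\|g_j\|^2+\alpha^{-2}\mathcal A^2\D\lesssim\alpha^{-2}\mathcal A^2\D .
\]
Thus $\|u(2T)\|^2\lesssim\mathcal A^2+e^{-cT^{1/3}}\lesssim\mathcal A^2$. Since $\|u_x\|\le\|v_x\|\lesssim\alpha$, this proves \eqref{iter} for $v_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
By \eqref{defv} and \eqref{ansatz},
\begin{equation}\label{exp}
U-U^c=\sum_{j\ne p}\zeta_jh_jr_j(U^c)+\sum_jv_jr_j(\Vb)+O\Big(\sum_{j\ne p}w_j^2+|v|^2+|U_x|\Big).
\end{equation}
We have $\|(v,U_x)\|_{L^\infty}\lesssim t^{-1/3}$ and $\|U_x\|\lesssim t^{-1/4}$. Outside $\Omega_j$, $h_j=O(t^{-1/2})$. Inside $\Omega_j$, $\zeta_jr_j(U^c)$ equals $\mu_jr_j(U^j)$ up to a negligible error. For $\kappa_j=1$, $h_j=O(t^{-1/3})$ everywhere. These facts give \eqref{main}. Statement (i) follows because the cones are disjoint.

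For (ii), fix a large $L$ and let $J$ be the interval $L\ell_j\le|y_j|\le2L\ell_j$ behind the $j$-th front. For large $t$ it lies in $\Omega_j$, and there \eqref{exp} gives
\[
l_j(U^j)(U-U^c)=\mu_jh_j+O\big(\psi_j^++\psi_j^-+|e_j|+|U_x|+t^{-1/2}\big).
\]
In $L^2(J)$, the first term has norm at least $c|\mu_j|$, with $c$ independent of $L$. The barriers have norm $O(L^{-1})$, and the other terms tend to zero. So $\|U-U^c\|_{L^2(J)}$ stays bounded below if $L$ is large. Since $|J|=L\ep t^{2/3}$, this proves (ii).

For (iii), \eqref{exp} and \eqref{b1} show that
\[
\Big\|U-U^c-\sum_{j\ne p}\mu_j\one_{\{c_jx>0\}}h_jr_j(U^j)\Big\|\le C .
\]
Behind the front, $h_j=h_j^0(y_j)(1+O(\ell_j/|y_j|))$ for $|y_j|\ge\ell_j$. Ahead of it, $h_j$ has Gaussian decay on the scale $\ell_j$. Hence
\[
\int_{c_jx>0}h_j^2=|c_j|\ln\frac t{\ell_j}+O(1)=\frac{|c_j|}{2+\kappa_j}\ln t+O(1).
\]
The product of two different waves has bounded integral, because $h_j\lesssim\rho_j^{-1/2}$ and the fronts are at distance of order $t$. This proves (iii).
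\end{proof}

\section{Application to Alfv\'en waves}\label{sec6}
In mass coordinates, with the longitudinal magnetic field normalized to $1$, planar magnetohydrodynamics reads
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\tau_t-u_x=0,\qquad u_t+\big(P+\tfrac12|\mathbf b|^2\big)_x=\Big(\frac{\nu_1u_x}\tau\Big)_x,\\
&\mathbf w_t-\mathbf b_x=\Big(\frac{\nu_2\mathbf w_x}\tau\Big)_x,\qquad(\tau\mathbf b)_t-\mathbf w_x=\Big(\frac{\nu_3\mathbf b_x}\tau\Big)_x,\\
&\mathsf E_t+\big(u(P+\tfrac12|\mathbf b|^2)-\mathbf w\cdot\mathbf b\big)_x=\Big(\frac{\nu_1uu_x+\nu_2\mathbf w\cdot\mathbf w_x+\nu_3\mathbf b\cdot\mathbf b_x+\nu_4\theta_x}\tau\Big)_x .
\end{aligned}\right.
\end{equation}
Here $\tau>0$ is the specific volume, $u$ the longitudinal velocity and $\theta>0$ the temperature. The vectors $\mathbf w,\mathbf b\in\R^2$ are the transverse velocity and magnetic field. The gas is ideal and polytropic:
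\[
P=R_0\theta/\tau,\qquad\mathsf E=c_v\theta+\tfrac12(u^2+|\mathbf w|^2+\tau|\mathbf b|^2).
\]
The coefficients $\nu_1,\dots,\nu_4$ are smooth positive functions of $(\tau,\theta)$. Across an Alfv\'en discontinuity, $\tau,u,\theta,|\mathbf b|$ are continuous and $\mathbf b$ rotates. Its speed is $\pm\tau^{-1/2}$.

\begin{Thm}\label{TMHD}
Let $\mathbf b_-\ne0$, and let $U_\pm$ be joined by an Alfv\'en discontinuity with a sufficiently small nonzero angle of rotation. Then Theorem \ref{mt} applies to \eqref{MHD} in the frame of the discontinuity. For all initial data admitted there, both limits
\[
\lim_{t\to\infty}t^{1/4}\|(U-U^c)(t)\|_{L^\infty},\qquad\lim_{t\to\infty}\frac{\|(U-U^c)(t)\|^2}{\ln t}
\]
exist, are finite and positive, and do not depend on the initial perturbation.
\end{Thm}

\begin{proof}
The hypotheses are unaffected by a change of frame. For (H2), take $W^I=\tau$ and $W^{II}=(u,\mathbf w,\mathbf b,\theta)$. Multiply the first equation by $-P_\tau>0$ and the temperature equation by $1/\theta$. This gives \eqref{normal} with $A^0=\operatorname{diag}(-P_\tau,1,I_2,\tau I_2,c_v/\theta)$. The kernel of $B^0$ is the $\tau$-direction. It is not an eigendirection because $P_\tau\ne0$, so (H3) holds.

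For (H1), use the entropy $s$ and $\mathbf q=\tau\mathbf b$ as variables, and let $\mathsf e(\tau,s)$ be the internal energy. The entropy field has speed $0$ and is linearly degenerate. The squares of the other speeds are the eigenvalues of the Hessian in $(\tau,\mathbf q)$ of $\mathsf e+|\mathbf q|^2/(2\tau)$. The direction orthogonal to $\mathbf b$ gives the eigenvalue $1/\tau$, that is, the two linearly degenerate Alfv\'en fields. With $b=|\mathbf b|$, the remaining block is
\[
\begin{pmatrix}\mathsf e_{\tau\tau}+b^2/\tau&-b/\tau\\-b/\tau&1/\tau\end{pmatrix}.
\]
It is positive definite. Since $b\ne0$, the number $1/\tau$ lies strictly between its eigenvalues, and its eigenvectors have the form $(1,\varsigma)$. The derivative of an eigenvalue along its eigenvector is a positive multiple of the third derivative of the energy in that direction. This third derivative is
\[
\mathsf e_{\tau\tau\tau}-3(\varsigma-b)^2/\tau^2<0 .
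\]
So the four magnetoacoustic fields are genuinely nonlinear, and (H1) holds.

It remains to show that the entropy field is excited. Its left eigenvector is $\nabla s$, where $s$ is regarded as a function of the conserved variables. The Hessian $\nabla^2s$ is negative definite, because $\mathsf E$ has a positive definite Hessian in $(\tau,u,\mathbf w,\mathbf q,s)$ and $\p_s\mathsf E=\theta>0$. Since $s$ is constant along the Alfv\'en curve $\gamma$,
\[
\nabla s\cdot\gamma''=-\nabla^2s(\gamma',\gamma')>0 .
\]
By \eqref{mu}, the corresponding $\mu_j$ is nonzero for small $\delta$. Now apply parts (i) and (iii) of Theorem \ref{mt}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lprof}]
Write $d(\sigma)=d_p(\gamma(\sigma))$ and $l(\sigma)=l_p(\gamma(\sigma))$. Given the first equation of \eqref{prof}, the derivative of the second is
\begin{equation}\label{ode}
(d(\sigma)\sigma')'=\big(l'(\sigma)M-\xi/2\big)\sigma' .
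\end{equation}
For $(\sigma,M)$ in a small fixed ball of $C_b(\R)$, put
\[
q(\xi)=\frac1{d(\sigma(\xi))}\exp\int_0^\xi\frac{l'(\sigma(s))M(s)-s/2}{d(\sigma(s))}\,ds,
\]
and define
\[
\tilde\sigma(\xi)=\delta\,\frac{\int_{-\infty}^\xi q}{\int_\R q},\qquad\tilde M(\xi)=M_--\frac12\int_{-\infty}^\xi s\,\gamma'(\tilde\sigma)\tilde\sigma'\,ds .
\]
The vector $M_-$ is determined by $l_j(U_-)M_-=0$ for $j\ge p$ and $l_j(U_+)\tilde M(+\infty)=0$ for $j<p$. These $n$ conditions are uniformly independent for small $\delta$.

The function $q$ lies between two Gaussians. Its difference for two arguments is at most $Ce^{-c\xi^2}$ times their distance. Hence the map $(\sigma,M)\mapsto(\tilde\sigma,\tilde M)$ has size $O(\delta)$ and Lipschitz constant $O(\delta)$. It has a unique fixed point, which satisfies \eqref{ode}.

At the fixed point, $d(\sigma)\sigma'-l(\sigma)M$ is constant and vanishes at $-\infty$. So \eqref{prof} holds and $l_p(U_+)M(+\infty)=0$, which completes \eqref{rad}. Conversely, every small solution of \eqref{prof}--\eqref{rad} is a fixed point. The Gaussian bounds follow by differentiation.

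By \eqref{prof} and \eqref{rad},
\begin{equation}\label{jump}
\sum_{j\ne p}|c_j|\mu_jr_j(U^j)=\frac12\int_\R\xi\,\gamma'(\sigma)\sigma'\,d\xi .
\end{equation}
The matrix $(l_j(U_-)r_k(U^k))_{j,k\ne p}$ is $I+O(\delta)$. If $\gamma$ is straight, each $l_j(U_-)$ with $j\ne p$ annihilates the right side of \eqref{jump}, so all $\mu_j$ vanish.

In general, $l_j(U_-)\gamma'(\sigma)=k_j\sigma+O(\delta^2)$. With $d_0=d(0)$ we also have $\sigma'=\delta\sigma_0'+O(\delta^2e^{-c\xi^2})$, where $\sigma_0'=(4\pi d_0)^{-1/2}e^{-\xi^2/(4d_0)}$ and $\sigma_0(-\infty)=0$. Finally,
\[
\frac12\int_\R\xi\,\sigma_0\sigma_0'\,d\xi=-d_0\int_\R\sigma_0\sigma_0''\,d\xi=d_0\int_\R(\sigma_0')^2\,d\xi=\sqrt{\frac{d_0}{8\pi}} .
\]
Applying $l_j(U_-)$ to \eqref{jump} now gives \eqref{mu}.
\end{proof}

\end{document}
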